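\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.4cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title{On convex polygons with few distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for large $n$, a convex $n$-gon that is not inscribed in a circle determines at least $\lfloor \frac32\lceil n/2\rceil\rfloor-1$ distinct distances.
This bound is attained, and we identify all polygons that attain it.
This answers a question of Erd\H{o}s and Fishburn for all large $n$.
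It follows that a large convex $n$-gon with fewer distances consists of vertices of a regular polygon.
\end{abstract}


\section{Introduction}

By a \emph{convex $n$-gon} we mean a set $P$ of $n$ points in $\R^2$, each of which is a vertex of the convex hull of $P$.
We write $D(P)$ for the number of distinct nonzero distances between points of $P$.
Erd\H{o}s \cite{E} conjectured in 1946 that every convex $n$-gon has $D(P)\geq\lfloor n/2\rfloor$.
Altman \cite{A} proved this in 1963, and showed that for odd $n$ only the regular polygon gives equality.
Fishburn \cite{F} showed that for even $n\geq 8$, equality holds only for the regular $n$-gon and for the regular $(n+1)$-gon with a vertex removed.

One expects regular polygons to remain the only source of examples well beyond the minimum.
Erd\H{o}s and Fishburn \cite{EF} proved that a convex nonagon with five distances consists of vertices of a regular $10$-gon or $11$-gon.
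They raised the problem of finding, for each $n\geq7$, the smallest number of distances determined by a convex $n$-gon that is \emph{not inscribed in a circle}.
The theorems of Altman and Fishburn give the lower bound $\lfloor n/2\rfloor+1$, and we know of no published bound better than $\frac12n+O(1)$.
The inscribed case was settled by Momihara and Shinohara \cite{MS}: any $n$ points on a circle with fewer than $\lfloor \frac32\lceil n/2\rceil\rfloor$ distances are vertices of a regular polygon.

We solve the problem of Erd\H{o}s and Fishburn for all large $n$. Set
\[\tau(n)=\left\lfloor \frac32\left\lceil \frac n2\right\rceil\right\rfloor-1 .\]

\begin{theorem}\label{thm:main}
There is an $n_0$ such that the following holds for $n\geq n_0$.
Every convex $n$-gon $P$ that is not contained in a circle satisfies $D(P)\geq\tau(n)$.
Equality holds if and only if $P$ is similar to the polygon $Q_{n/2}$ of Construction \ref{constr:Q} when $n$ is even, or to $Q_{(n+1)/2}$ with one vertex removed when $n$ is odd.
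\end{theorem}

This also gives the exact range in which Altman's theorem is stable.

\begin{corollary}\label{cor:regular}
If $n\geq n_0$ and $P$ is a convex $n$-gon with $D(P)<\tau(n)$, then $P$ consists of vertices of a regular polygon with $2D(P)$ or $2D(P)+1$ vertices.
\end{corollary}

We have not computed $n_0$, and our proof says nothing about small $n$.
The formula agrees with \cite{A,F,EF} for $n=8,9,10$, where $\tau(n)$ exceeds by one the largest value that those papers exclude.
It fails for $n=7$, since some of the heptagons with four distances found in \cite{F} are not inscribed.

\begin{construction}\label{constr:Q}
Identify $\R^2$ with $\C$. Let $m\geq3$, $\delta=\pi/m$ and $\cos\delta<\rho<1$. Define
\[Q_m(\rho)=\{e^{2j\delta\ii}:0\leq j<m\}\cup\{\rho e^{(2j+1)\delta\ii}:0\leq j<m\}.\]
This set consists of two concentric regular $m$-gons whose vertices alternate.
Since $\rho>\cos\delta$, each of its points is the unique extreme point in its own direction, so $Q_m(\rho)$ is a convex $2m$-gon.
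We put $Q_m=Q_m(\rho_m)$, where
\[\rho_m=2\cos(\delta/2)-1\ \text{ for odd $m$},\qquad
\rho_m=\tfrac13\left(\cos\delta+\sqrt{3+\cos^2\delta}\right)\ \text{ for even $m$}.\]
Lemma \ref{lem:count} shows that $\cos\delta<\rho_m<1$ and that $D(Q_m)=\lfloor 3m/2\rfloor-1$.
Interlaced polygons are the natural candidates in this problem, and we do not claim them as new.
For instance, $Q_3$ is the known non-inscribed convex hexagon with three distances (see \cite{F}).
\end{construction}

The proof of Theorem \ref{thm:main} has three steps.
In Section \ref{sec:rich} we show that a convex polygon with few distances has many vertices on one circle.
For this we use the framework of Elekes and Sharir \cite{ES} and the theorem of Guth and Katz \cite{GK}, restricted to rotations that move vertices only a few places along the polygon.
In Section \ref{sec:concentric} we deduce that the vertices lie on a few concentric circles, and that different pairs of these circles give almost disjoint sets of distances.
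In Section \ref{sec:proof} we use this to determine the polygon exactly.


\section{Tools}

All constants in the $O(\cdot)$ and $\Omega(\cdot)$ notation are absolute, unless stated otherwise.
We write $\T=\R/2\pi\mathbb Z$ for the group of angles.

\subsection{Two elementary lemmas}

\begin{lemma}\label{lem:translation}
If $P$ is a convex polygon and $v\neq0$, then at most two points $a\in P$ satisfy $a+v\in P$.
\end{lemma}
\begin{proof}
Suppose there are three chords $[a_i,a_i+v]$.
No three points of $P$ are collinear, so the chords lie on three distinct parallel lines. Let the second line be the middle one.
It meets the convex hull of $P$ exactly in $[a_2,a_2+v]$.
It also meets the parallelogram spanned by the other two chords in a segment of length $|v|$.
These two segments must coincide, so $a_2$ lies between $a_1$ and $a_3$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sets}
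Consider a family of subsets of a set of size at most $N$, such that each has at least $2\sqrt N$ elements and any two share at most one element.
Then the sum of their sizes is at most $2N$.
\end{lemma}
\begin{proof}
Suppose there are $r$ subsets, with total size $I$, so that $r^2\leq I^2/4N$.
The sum of the sizes of all pairwise intersections, taken over ordered pairs, is at least $I^2/N$ by the Cauchy--Schwarz inequality, and at most $I+r^2$.
Thus $I\leq 4N/3$.
\end{proof}

\subsection{Rotations and lines}

By a \emph{motion} we mean an orientation-preserving isometry of the plane. A motion is determined by the images of two distinct points.
Following \cite{ES,GK}, we represent the rotation with center $x\in\C$ and angle $\theta\in(0,2\pi)$ by the point $(x,\cot(\theta/2))$ of $\C\times\R=\R^3$.
The rotations that map $a$ to $a'$ then form the line
\begin{equation}\label{eq:line}
\ell(a,a')=\left\{\left(\frac{a+a'}2+z\cdot\frac{\ii(a'-a)}2,\ z\right):z\in\R\right\}.
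\end{equation}
Distinct pairs $(a,a')$ give distinct lines.

We use three known theorems. A \emph{regulus} is a doubly ruled quadric surface.

\begin{theorem}[Guth--Katz \cite{GK}]\label{thm:GK}
Consider at most $M^2$ lines in $\R^3$, with at most $M$ in any plane or regulus.
For $2\leq k\leq M$, there are $O(M^3/k^2)$ points that lie on at least $k$ of the lines.
\end{theorem}

\begin{theorem}[Pach--de Zeeuw \cite{PZ}]\label{thm:PZ}
Any $s$ points on an irreducible conic that is not a circle determine $\Omega(s^{4/3})$ distinct distances, for $s\geq 2$.
\end{theorem}

The third is a form of the Balog--Szemer\'edi--Gowers theorem for arbitrary groups, due to Tao \cite[Section 5]{T}.
We write $H^j$ for the set of products of $j$ elements of $H$.

\begin{theorem}[Tao]\label{thm:BSG}
For every $K$ there is a $K'$ such that the following holds.
Let $G$ be a nonempty finite subset of a group, and suppose that $g_1g_2^{-1}=g_3g_4^{-1}$ has at least $|G|^3/K$ solutions in $G$.
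Then there are a finite set $H=H^{-1}$ containing the identity, and a group element $x$, such that $|H^7|\leq K'|G|$ and $|G\cap xH|\geq|G|/K'$.
\end{theorem}

\subsection{Common values of two cosine functions}

The squared distance between points on two concentric circles is a function of the form $A-B\cos\alpha$, where $\alpha$ is the angle between the points.
The next lemma shows that two different functions of this form take few common values on sets with additive structure.
Its proof uses the method of Elekes, Nathanson and Ruzsa \cite{ENR}.

\begin{lemma}\label{lem:overlap}
Let $f(\alpha)=A-B\cos\alpha$ and $\tilde f(\beta)=\tilde A-\tilde B\cos\beta$, with $B,\tilde B>0$ and $(A,B)\neq(\tilde A,\tilde B)$.
Let $U,V,X\subset\T$ be nonempty finite sets with $|U-X|\leq N$ and $|V-X|\leq N$. Then
\[|f(U)\cap\tilde f(V)|=O\left(N^{4/3}|X|^{-2/3}+N^2|X|^{-2}\right).\]
\end{lemma}
\begin{proof}
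We represent angles by real numbers in $(-\pi,\pi]$. As sets of real numbers, $U-X$ and $V-X$ then have size at most $2N$.
It suffices to bound the number of points of $U\times V$ on the curve $\Gamma$ defined by $f(\alpha)=\tilde f(\beta)$.
This equation has the form $\cos\beta=\lambda\cos\alpha+\mu$, with $\lambda>0$ and $(\lambda,\mu)\neq(1,0)$.

Apart from $O(1)$ points, $\Gamma$ consists of four mirror images of the graph of the function $\varphi(\alpha)=\arccos(\lambda\cos\alpha+\mu)$.
Here $\varphi$ is defined on the (possibly empty) interval of those $\alpha\in(0,\pi)$ for which $|\lambda\cos\alpha+\mu|<1$.
We have $\varphi'>0$, and with $c=\cos\alpha$ we have
\[\varphi'(\alpha)^2=\frac{\lambda^2(1-c^2)}{1-(\lambda c+\mu)^2}.\]
The numerator and denominator have the same roots only if $(\lambda,\mu)=(1,0)$.
So this is a nonconstant function of $c$, and it has at most two critical points.
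Hence $\Gamma$ is a union of $O(1)$ points and $O(1)$ graphs of strictly convex or strictly concave functions.

Let $\gamma$ be one of these graphs, and suppose it contains $q$ points of $U\times V$.
Each of the $|X|^2$ translates $\gamma-(x,x')$ with $x,x'\in X$ contains at least $q$ points of $(U-X)\times(V-X)$.
By strict convexity or concavity, two distinct translates meet in at most one point.
The Szemer\'edi--Trotter theorem holds for such curves \cite{S}: between $p$ points and $l$ of the curves there are $O(p^{2/3}l^{2/3}+p+l)$ incidences.
Thus
\[q|X|^2=O\left(N^{4/3}|X|^{4/3}+N^2+|X|^2\right).\]
Since $|X|\leq N$, the lemma follows.
\end{proof}

\subsection{Distances in the construction}

\begin{lemma}\label{lem:count}
Let $m\geq 3$ and $\delta=\pi/m$. Then $\cos\delta<\rho_m<1$, and for $\cos\delta<\rho<1$ we have
\[D(Q_m(\rho))=\begin{cases}\lfloor 3m/2\rfloor-1&\text{if }\rho=\rho_m,\\ \lfloor 3m/2\rfloor&\text{otherwise.}\end{cases}\]
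\end{lemma}
\begin{proof}
For $1\leq k\leq m$, we say that two vertices at angle $k\delta$ give a distance of \emph{level} $k$.
An even level $k$ has the two distances $a_k=2\sin(k\delta/2)$ and $b_k=\rho a_k<a_k$.
An odd level $k$ has the single distance $c_k=(1+\rho^2-2\rho\cos k\delta)^{1/2}$.
This list has $\lfloor 3m/2\rfloor$ entries, and we must find the repetitions in it.

Let $1\leq k\leq m-1$. We compare the largest distance of level $k$ with the smallest of level $k+1$.
For even $k$, the difference
\[c_{k+1}^2-a_k^2=\rho^2-1-2\rho\cos(k+1)\delta+2\cos k\delta\]
is strictly increasing in $\rho$ on $[\cos\delta,1]$. At $\rho=\cos\delta$ it equals $\sin\delta\,(2\sin(k+1)\delta-\sin\delta)$.
For odd $k$, the quantity
\[\rho^{-2}(b_{k+1}^2-c_k^2)=1-\rho^{-2}+2\rho^{-1}\cos k\delta-2\cos(k+1)\delta\]
is also strictly increasing on $[\cos\delta,1]$. At $\rho=\cos\delta$ it equals $\tan\delta\,(2\sin(k+1)\delta-\tan\delta)$.
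Both expressions are positive at $\rho=1$.

If $k+1\leq m-1$, then $2\sin(k+1)\delta\geq2\sin\delta\geq\tan\delta$, so the relevant expression is positive for all $\rho>\cos\delta$.
Hence the distances of levels $1,\dots,m-1$ are distinct, and they increase with the level.
If $k+1=m$, then the relevant expression is negative at $\rho=\cos\delta$, so it has exactly one zero in $(\cos\delta,1)$.
Solving $c_m=a_{m-1}$ for odd $m$, or $b_m=c_{m-1}$ for even $m$, shows that this zero is $\rho_m$.

No other repetition involves level $m$.
Indeed, for odd $m$ we have $c_m=1+\rho>b_{m-1}$.
For even $m$, the distance $a_m=2$ is larger than all others, and $b_m=2\rho>2\cos\delta=a_{m-2}$.
\end{proof}


\section{Finding a rich circle}\label{sec:rich}

In this section we prove the following theorem. This is the step where convexity is essential.

\begin{theorem}\label{thm:rich}
If $n$ is large and $P$ is a convex $n$-gon with $D(P)\leq n$, then some circle contains at least $n^{19/20}$ points of $P$.
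\end{theorem}

Throughout the section we assume that $P$ is a counterexample with $n$ large, and we set
\[L=\lfloor n^{24/25}\rfloor,\qquad M=\lceil (2Ln)^{1/2}\rceil .\]

\subsection{Nearby pairs at equal distance}

Orient the edges of $P$ counterclockwise.
Some half-open quarter of the circle of directions contains the directions of at least $n/4$ edges.
These edges form a path $p_1,\dots,p_s$ with $s\geq n/4$, and any two of its edge vectors have positive inner product.
Therefore
\[|p_{j'}-p_{i'}|>|p_j-p_i|\qquad\text{whenever } i'\leq i<j\leq j' \text{ and } (i',j')\neq(i,j).\]
Monotonicity of this kind also underlies \cite{A}.
It implies that if two distinct pairs $i<j$ and $i'<j'$ give the same distance, then $i'-i$ and $j'-j$ are nonzero and have the same sign.

Group the $\binom s2$ pairs $i<j$ according to the values of $|p_j-p_i|$ and $\lfloor (i+j)/L\rfloor$.
There are at most $3n^2/L$ groups.
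By the Cauchy--Schwarz inequality, there are $\Omega(Ln^2)$ ways to choose two distinct pairs $(i,j)$, $(i',j')$ from one group.
Each such choice satisfies
\begin{equation}\label{eq:quad}
|p_j-p_i|=|p_{j'}-p_{i'}|,\qquad 0<|i-i'|<L,\qquad 0<|j-j'|<L.
\end{equation}

Let $\cL$ be the set of lines $\ell(p_i,p_{i'})$ with $0<|i-i'|<L$, so that $|\cL|\leq2Ln\leq M^2$.
For each solution of \eqref{eq:quad} there is a motion that maps $p_i$ to $p_{i'}$ and $p_j$ to $p_{j'}$.
By Lemma \ref{lem:translation}, this motion is a translation for at most $2Ln$ solutions.
In all other cases it is a common point of two distinct lines of $\cL$.
Writing $k(g)$ for the number of lines of $\cL$ through a point $g$, we obtain
\begin{equation}\label{eq:crossings}
\sum_{g\,:\,k(g)\geq2}k(g)^2=\Omega(Ln^2).
\end{equation}

\begin{lemma}\label{lem:surfaces}
Every plane and every regulus contains $O(L)$ lines of $\cL$.
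\end{lemma}
\begin{proof}
Consider a plane $\langle w,x\rangle+\gamma z=d$. If $w=0$, it contains no line of $\cL$.
Otherwise, by \eqref{eq:line}, it contains $\ell(a,a')$ if and only if
\[\langle w,a+a'\rangle=2d\qquad\text{and}\qquad\langle w,\ii(a'-a)\rangle=-2\gamma.\]
These equations determine $a'$ from $a$.
The first one shows that $a$ and $a'$ are not strictly on the same side of the line $\langle w,x\rangle=d$.
So the part of the path between $a$ and $a'$ has an edge that meets this line.
At most four edges of a convex polygon meet a given line, which leaves $O(L)$ choices for $a$.

Now consider one of the two rulings of a regulus.
Its lines form a conic in Pl\"ucker coordinates, so these coordinates can be parametrized by binary quadratic forms in a parameter $t$ on the projective line.
By \eqref{eq:line}, if we scale the Pl\"ucker coordinates of $\ell(a,a')$ so that its direction has last coordinate $1$, then $a$ is a linear function of these coordinates.
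Thus the lines of $\cL$ in the ruling have $a=(F_1(t)/F_0(t),F_2(t)/F_0(t))$, for fixed quadratic forms $F_0,F_1,F_2$.

If this map is constant, then the ruling contains at most $2L$ lines of $\cL$.
Otherwise the map takes each value at most twice, and its image lies on a line or an irreducible conic.
A line contains at most two points of $P$, and a circle fewer than $n^{19/20}$ by assumption.
Any other irreducible conic contains $O(n^{3/4})$ points of $P$, by Theorem \ref{thm:PZ}.
In each case we get $O(L)$ lines.
\end{proof}

Since $L=o(M)$, Theorem \ref{thm:GK} applies to $\cL$.
Summing over dyadic ranges, we see that the points with $k(g)\leq2M$ contribute $O(M^3\log M)=o(Ln^2)$ to \eqref{eq:crossings}.
For the remaining points, Lemma \ref{lem:sets} gives $\sum k(g)\leq2M^2=O(Ln)$, because two points lie on at most one common line.
Hence, for a small enough constant $c>0$, the points with $k(g)<cn$ contribute at most half of the sum in \eqref{eq:crossings}.
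We also have $k(g)\leq n$ for every $g$.
So the set of rotations
\[G=\{g:k(g)\geq cn\}\]
satisfies $|G|=\Omega(L)$. The bound on $\sum k(g)$ also gives $|G|=O(L)$.

\subsection{A common center}

For $g\in G$, let $S_g$ be the set of points $a$ of the path with $\ell(a,g(a))\in\cL$. Then $|S_g|\geq cn$.
We make two observations.

First, only $O(1)$ elements of $G$ have any given angle.
Indeed, if $g\neq h$ have the same angle, then $g(a)-h(a)$ is a nonzero vector that does not depend on $a$.
So $|S_g\cap S_h|\leq2$ by Lemma \ref{lem:translation}.
If $\lceil 2/c\rceil$ elements had the same angle, then their sets would cover $2n-O(1)$ points, which is impossible.

Second, the equation $g_1g_2^{-1}=g_3g_4^{-1}$ has $\Omega(L^3)$ solutions in $G$.
To see this, note that $\sum_{g,h\in G}|S_g\cap S_h|\geq c^2n|G|^2$ by the Cauchy--Schwarz inequality.
So $\Omega(L^2)$ pairs $(g,h)$ have $|S_g\cap S_h|\geq c^2n/2$.
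For such a pair, the motion $gh^{-1}$ maps $p_i$ to $p_{i'}$ for at least $c^2n/2$ of the at most $4Ln$ pairs $(i,i')$ with $|i-i'|<2L$.
Two distinct motions share at most one pair $(i,i')$, so by Lemma \ref{lem:sets} only $O(L)$ motions have this property.
Another application of the Cauchy--Schwarz inequality gives the claim.

By Theorem \ref{thm:BSG}, there are a symmetric set $H$ of motions containing the identity, and a motion $x$, such that $|H^7|=O(L)$ and the set $G_0=G\cap xH$ has size $\Omega(L)$.
By the first observation, the elements of $H$ have $q=\Omega(L)$ distinct angles.
Choose $h_1,\dots,h_q\in H$ with distinct angles.

We now use a standard commutator argument to show that the elements of $H$ commute.
Let $T$ be the set of translations in $H^6$.
The sets $h_1T,\dots,h_qT$ are disjoint subsets of $H^7$, so $|T|=O(1)$.
The commutator of two elements of $H$ is a translation $u\in H^4$.
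If $u$ were not the identity, then the conjugates $h_juh_j^{-1}$ would be $q$ distinct elements of $T$, a contradiction.

Since $q>1$, the set $H$ contains a rotation with a unique fixed point $o$.
Every element of $H$ commutes with this rotation, and therefore fixes $o$.
Hence every $g\in G_0$ maps $o$ to $x(o)$.
By averaging, some point $a\neq o$ lies in $S_g$ for $\Omega(L)$ elements $g\in G_0$.
The corresponding points $g(a)$ belong to $P$.
They are distinct, because $g$ is determined by $g(o)$ and $g(a)$, and they all lie at distance $|a-o|$ from $x(o)$.
This gives $\Omega(n^{24/25})$ points of $P$ on a circle.
That contradicts our assumption, and Theorem \ref{thm:rich} is proved.


\section{Concentric circles}\label{sec:concentric}

Let $P$ be a convex $n$-gon with $n$ large and $D(P)\leq n$.
Place the origin at the center of a circle given by Theorem \ref{thm:rich}.
Let $C_1,\dots,C_k$ be the circles centered at the origin that contain a point of $P\setminus\{0\}$.
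We write $r_i$ for the radius of $C_i$, and $X_i\subset\T$ for the set of arguments of the points of $P\cap C_i$.
We set $n_i=|X_i|$ and order the circles so that $n_1\geq\dots\geq n_k$. In particular, $n_1\geq n^{19/20}$.

A point of $C_i$ and a point of $C_j$ at angle $\alpha$ have squared distance
\[f_{ij}(\alpha)=r_i^2+r_j^2-2r_ir_j\cos\alpha .\]
For $y\in X_j$, the set $f_{ij}(X_i-y)$ consists of the squared distances from one point of $P\cap C_j$ to the points of $P\cap C_i$.
We call it a \emph{distance set of type $\{i,j\}$}, where we allow $i=j$.
It has at least $n_i/2$ elements, since $f_{ij}(\alpha)$ determines $\alpha$ up to sign.
The union of all distance sets has at most $D(P)+1$ elements.

\begin{lemma}\label{lem:types}
Two distance sets of different types have $O(n^{7/10})$ common elements.
\end{lemma}
\begin{proof}
The coefficients $r_i^2+r_j^2$ and $2r_ir_j$ determine the type $\{i,j\}$.
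For every $i$ and $y$ we have
\[|(X_i-y)-X_1|=|X_i-X_1|\leq 2D(P)+1\leq3n.\]
So we can apply Lemma \ref{lem:overlap} with $X=X_1$ and $N=3n$.
It gives the bound $O(n^{4/3}n_1^{-2/3}+n^2n_1^{-2})=O(n^{7/10})$.
\end{proof}

\begin{lemma}\label{lem:circles}
We have
\[D(P)\geq\frac12\sum_{i=1}^k(k-i+1)n_i-O(n^{9/10})\geq\frac{k+1}4\,n-O(n^{9/10}).\]
\end{lemma}
\begin{proof}
Let $k_0=\lceil4n^{1/20}\rceil$, and suppose that $k\geq k_0$.
For each $j\leq k_0$, take a distance set $f_{1j}(X_1-y)$ with $y\in X_j$.
By Lemma \ref{lem:types}, the union of these sets has at least
\[k_0n_1/2-O(k_0^2n^{7/10})\geq2n-O(n^{4/5})\]
elements, which contradicts $D(P)\leq n$. Thus $k=O(n^{1/20})$.

Now take one distance set $f_{ij}(X_i-y)$ with $y\in X_j$, for each pair $i\leq j$.
The sizes of their pairwise intersections add up to $O(k^4n^{7/10})=O(n^{9/10})$, which gives the first inequality.
The second follows because the $n_i$ are non-increasing and have sum at least $n-1$.
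\end{proof}


\section{Proof of the main theorem}\label{sec:proof}

Let $n$ be large and let $m=\lceil n/2\rceil$.
Any $n$ vertices of $Q_m$ form a convex $n$-gon that is not contained in a circle.
By Lemma \ref{lem:count}, it has at most $\tau(n)$ distances.

For the converse, let $P$ be a convex $n$-gon, not contained in a circle, with $D(P)\leq\tau(n)$.
We will show that $D(P)=\tau(n)$ and that $P$ is similar to a subset of $Q_m$. This proves Theorem \ref{thm:main}.
We use the notation of Section \ref{sec:concentric}.
Since $\tau(n)<\frac34n$, Lemma \ref{lem:circles} gives $k\leq2$.

\bigskip\noindent
{\bf Case I:} {\it We have $k=1$.}\\
As $P$ is not contained in $C_1$, the origin belongs to $P$, so it is a vertex of the convex hull.
The other $n-1$ points then lie on an open semicircle of $C_1$.
The first of them has $n-2$ distinct distances to the others, which contradicts $D(P)\leq\tau(n)$.

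\bigskip\noindent
{\bf Case II:} {\it We have $k=2$.}\\
Lemma \ref{lem:circles} gives $2n_1+n_2\leq\frac32n+O(n^{9/10})$.
Together with $n_1+n_2\geq n-1$ and $n_1\geq n_2$, this shows that both $n_1$ and $n_2$ equal $\frac12n+O(n^{9/10})$.
In particular, every distance set has at least $\frac14n-O(n^{9/10})$ elements.

We first show that $X_1$ and $X_2$ lie in cosets of one finite group.
Let $j\in\{1,2\}$ and $y,y'\in X_j$, and consider the two distance sets $f_{1j}(X_1-y)$ and $f_{1j}(X_1-y')$.
There are two types other than $\{1,j\}$. Choose one distance set of each of these types.
By Lemma \ref{lem:types} and the bound $D(P)<\frac34n$, we get
\[|f_{1j}(X_1-y)\cup f_{1j}(X_1-y')|\leq\tfrac14n+O(n^{9/10}).\]
Taking preimages under $f_{1j}$ gives
\begin{equation}\label{eq:union}
|(X_1-y)\cup(X_1-y')\cup(y-X_1)|\leq\tfrac12n+O(n^{9/10}).
\end{equation}
Each of the three sets in this union has $n_1$ elements, so any two of them differ in $O(n^{9/10})$ elements.

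For $h\in\T$, let $e(h)$ be the size of the symmetric difference of $X_1+h$ and $X_1$.
By \eqref{eq:union}, we have $e(h)=O(n^{9/10})$ for all $h\in(X_1-X_1)\cup(X_2-X_2)$.
Set $Z=X_1-X_1$, and note that $h\in Z$ if and only if $e(h)<2n_1$.
Since $e(h+h')\leq e(h)+e(h')$, it follows that $Z$ is a subgroup of $\T$, and that it contains $X_2-X_2$.
So there are $x_1,x_2\in\T$ with
\[X_1\subset x_1+Z\qquad\text{and}\qquad X_2\subset x_2+Z.\]
Let $m'=|Z|$. From the identity $\sum_{h\in Z}|(X_1+h)\cap X_1|=n_1^2$ we get $m'=\frac12n+O(n^{9/10})$.
Thus $P\cap C_1$ and $P\cap C_2$ are obtained from two regular $m'$-gons by removing $O(n^{9/10})$ vertices.
In particular, the origin is in the interior of the convex hull of each of them, and it does not belong to $P$.

Next we determine the relative position of the two regular polygons.
For $y\in X_2$, the sets $X_1-y$ and $y-X_1$ intersect by \eqref{eq:union}. Therefore $2(x_1-x_2)\in Z$.
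Suppose that $x_1-x_2\in Z$.
Since $n_1+n_2>m'$, two points of $P$ then lie on the same ray from the origin, and the nearer one is not a vertex of the convex hull.
So $x_1-x_2\notin Z$, and the vertices of the two polygons alternate at angular steps of $\delta=\pi/m'$.

After a similarity, the two radii are $1$ and $\rho<1$.
As only $O(n^{9/10})$ vertices are missing, some point of $P$ on the inner circle has both of its neighbors on the outer circle in $P$.
If $\rho\leq\cos\delta$, this point lies in the triangle formed by these neighbors and the origin, so it is not a vertex of the convex hull.
Hence $\cos\delta<\rho<1$, and we may assume that $P\subset Q_{m'}(\rho)$. In particular, $m'\geq m$.

Finally, for all $i,j\in\{1,2\}$ we have $n_i+n_j>m'$, so $X_i-X_j$ is the whole coset $x_i-x_j+Z$.
Thus $P$ determines every distance of $Q_{m'}(\rho)$.
Lemma \ref{lem:count} now gives
\[\tau(n)\geq D(P)=D(Q_{m'}(\rho))\geq\lfloor 3m'/2\rfloor-1\geq\lfloor 3m/2\rfloor-1=\tau(n).\]
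Equality holds throughout, which forces $m'=m$ and $\rho=\rho_m$.
This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:regular}]
By Theorem \ref{thm:main}, the set $P$ lies on a circle, so the corollary follows from \cite{MS}.
For completeness we give a short proof, using a classical argument of Freiman.
Let $X\subset\T$ be the set of arguments of the points of $P$, measured from the center of the circle. Then
\[|X-X|\leq2D(P)+1\leq2\tau(n)-1<\tfrac32n.\]
For $d=x-y$ with $x,y\in X$, the subsets $X-x$ and $X-y$ of $X-X$ have more than $n/2$ common elements.
So more than half of the elements $a\in X$ satisfy $a-d\in X$.
Given $d,d'\in X-X$, we can therefore find $a\in X$ with $a-d\in X$ and $a-d'\in X$, which shows that $d-d'\in X-X$.
Thus $X-X$ is a subgroup of $\T$, say of order $N$.
Then $P$ consists of vertices of a regular $N$-gon, and $D(P)=\lfloor N/2\rfloor$.
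\end{proof}


\begin{thebibliography}{99}

\bibitem{A} E. Altman, \emph{On a problem of P. Erd\H{o}s}, Amer. Math. Monthly {\bf 70} (1963), 148--157.

\bibitem{ENR} G. Elekes, M. B. Nathanson, and I. Z. Ruzsa, \emph{Convexity and sumsets}, J. Number Theory {\bf 83} (2000), 194--201.

\bibitem{ES} G. Elekes and M. Sharir, \emph{Incidences in three dimensions and distinct distances in the plane}, Combin. Probab. Comput. {\bf 20} (2011), 571--608.

\bibitem{E} P. Erd\H{o}s, \emph{On sets of distances of $n$ points}, Amer. Math. Monthly {\bf 53} (1946), 248--250.

\bibitem{EF} P. Erd\H{o}s and P. Fishburn, \emph{Convex nonagons with five intervertex distances}, Geom. Dedicata {\bf 60} (1996), 317--332.

\bibitem{F} P. Fishburn, \emph{Convex polygons with few intervertex distances}, Comput. Geom. {\bf 5} (1995), 65--93.

\bibitem{GK} L. Guth and N. H. Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. {\bf 181} (2015), 155--190.

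\bibitem{MS} K. Momihara and M. Shinohara, \emph{Distance sets on circles}, Amer. Math. Monthly {\bf 124} (2017), 241--254.

\bibitem{PZ} J. Pach and F. de Zeeuw, \emph{Distinct distances on algebraic curves in the plane}, Combin. Probab. Comput. {\bf 26} (2017), 99--117.

\bibitem{S} L. A. Sz\'ekely, \emph{Crossing numbers and hard Erd\H{o}s problems in discrete geometry}, Combin. Probab. Comput. {\bf 6} (1997), 353--358.

\bibitem{T} T. Tao, \emph{Product set estimates for non-commutative groups}, Combinatorica {\bf 28} (2008), 547--594.

\end{thebibliography}

\end{document}
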